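# A short proof of the adaptation theorem for the multiscale Nemirovski–Dantzig estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grasmair, Li and Munk proved that the multiscale Nemirovski–Dantzig estimator (MIND) attains nearly minimax rates simultaneously over a range of Sobolev and Besov classes. Their proof constructs approximate source elements from B-splines and estimates them in the dual multiresolution norm. We give a short proof that needs none of these objects: we truncate a Fourier series and solve one quadratic inequality. The underlying interpolation inequality is also proved in full. All their rates follow, almost surely and in expectation. The same argument closes their gap between smoothness $k$ and $k+1$, removes their regularity assumption on the system of intervals, and gives higher-order rates in every dimension.

## 1. Introduction

### 1.1 The estimator

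Fix integers $d\ge1$ and $k>d/2$, and identify the torus $\mathbb T^d$ with $[0,1)^d$. Let $\Gamma=n^{-1/d}\mathbb Z^d\cap[0,1)^d$, where $n^{1/d}$ is an integer. We observe
$$y(x)=f(x)+\xi(x),\qquad x\in\Gamma .$$
The function $f$ is continuous on $\mathbb T^d$ and has mean zero. The $\xi(x)$ are independent, with $\mathbb E e^{t\xi(x)}\le e^{\sigma^2t^2/2}$ for all real $t$.

A *cube* is a half-open, axis-parallel cube $Q\subset[0,1)^d$, and $\ell_Q$ denotes its side length. A family $\mathcal B$ of cubes is *normal* if, for some $c>1$, every cube $Q$ contains a $B\in\mathcal B$ with $|B|\ge|Q|/c$. It is *regular* if it contains all $m$-adic cubes for some $m\ge2$. Regular families are normal. Put $n(B)=\#(B\cap\Gamma)$ and
$$[v]=\sup_{B\in\mathcal B,\ n(B)>0}\ \frac1{\sqrt{n\,n(B)}}\Big|\sum_{x\in B\cap\Gamma}v(x)\Big| .$$
Thus $\sqrt n\,[v]$ is the multiresolution norm of [GLM], and $[v]\le\max_\Gamma|v|$.

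Let $H$ be the Hilbert space of mean-zero functions in $H^k(\mathbb T^d)$, with inner product
$$\langle u,v\rangle_k=\int D^ku\cdot D^kv=\sum_{\nu\in\mathbb Z^d}|2\pi\nu|^{2k}\,\hat u(\nu)\overline{\hat v(\nu)}$$
and norm $|u|_k$. We write $\|\cdot\|_q$ for the $L^q(\mathbb T^d)$ norm.

Given a threshold $\gamma_n$, put $\delta=\gamma_n/\sqrt n$, and call $g\in H$ *feasible* if $[g-y]\le\delta$. The feasible set is closed and convex, and it contains every interpolant of $y$ in $H$. The **MIND estimator** $\hat f$ is its element of least norm.

### 1.2 Known results

Nemirovski [N1, N2] introduced estimators of this kind and analysed the case where the smoothness of $f$ matches the penalty. Adaptation was proved by Grasmair, Li and Munk [GLM]. We follow the numbering of their arXiv version of December 2015. They take
$$\gamma_n=C_0(\log n)^r,\qquad\text{with } r>\tfrac12,\ C_0>0,\quad\text{or}\quad r=\tfrac12,\ C_0>\sigma\sqrt{5+2k/d}. \tag{1}$$
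Set
$$q_*=\frac{4k+2d}{d},\qquad 
\vartheta=\begin{cases}k/(2k+d),& 1\le q\le q_*,\\ (k-d/2+d/q)/(2k),& q_*\le q\le\infty.\end{cases}$$
Their adaptation theorem consists of the following bounds on $\|\hat f-f\|_q$, each holding almost surely and in expectation.

**(A)** (Theorem 5.3.) Let $d=1$, let $\mathcal B$ be regular, and let $1\le s\le k$ and $1\le p,p',q\le\infty$. If $f\in B^{k+s}_{p,p'}$ or $f\in W^{k+s,p}$, the error is $O(\delta^{2\vartheta+2\mu(1-2\vartheta)})$, where
$$\mu=\frac{\alpha-k}{2\alpha+1},\qquad \alpha=k+s-\Big(\frac1p-\frac12\Big)_+ .$$

**(B)** (Theorem 5.5.) Let $d=1$, let $\mathcal B$ be normal, and let $1\le s\le k$, $1\le p'\le\infty$ and $1\le q\le4k+2$. If $f\in B^s_{\infty,p'}$ or $f\in W^{s,\infty}$, the error is $O\big(n^{-s/(2s+1)}(\log n)^{\epsilon+s/(2s+1)}\big)$ for every $\epsilon>(2r-1)k/(2k+1)$.

**(C)** (Remark 4.5.) For any $d$, normal $\mathcal B$ and $f\in H$, the error is $O(\delta^{2\vartheta})$.

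They deduce these from abstract bounds in terms of a distance function (Theorems 4.2 and 4.4), which we also recover in Section 4. For related and later accounts see [L, ALMW, HLM]. I know of no proof of (A) and (B) other than their spline argument.

### 1.3 The result

Let $\mathcal N^\alpha_p(L)$ be the set of sums $f=\sum_{j\ge0}f_j$ in which $f_j$ is a real trigonometric polynomial with frequencies in $2^{j-1}\le|\nu|\le2^{j+1}$ and
$$\|f_j\|_p\le L2^{-j\alpha}.$$
Up to constants, this is a ball of mean-zero functions in $B^\alpha_{p,\infty}$. We assume only that
$$\delta\to0,\qquad \liminf_{n\to\infty}\frac{\gamma_n}{\sqrt{\log n}}>\sigma\sqrt6 . \tag{2}$$
Condition (1) implies (2), because $2k>d$. Put
$$\lambda=\frac{d^2}{4k}\Big(1-\frac{q_*}{q}\Big)_+,\qquad
\eta=\begin{cases}\frac12,& d=1,\ \mathcal B\text{ regular},\\[2pt] \frac14\min\{1,\log_2\frac c{c-1}\},& d=1,\ \mathcal B\text{ not regular},\\[2pt] 0,& d\ge2.\end{cases}$$
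Note that $0\le\lambda<d/2$, and that $\eta>0$ when $d=1$.

**Theorem.** *Let $\mathcal B$ be normal, let $L>0$ and $1\le q\le\infty$, and assume (2). Suppose that one of the following holds:*

- *(a) $k<\alpha<2k+\eta$ and $f\in\mathcal N^\alpha_2(L)$;*
- *(b) $d=1$, $\frac12<\alpha\le k$ and $f\in\mathcal N^\alpha_\infty(L)$;*
- *(c) $\alpha=k$, $f\in H$ and $|f|_k\le L$.*

*Let*
$$R_n=L\,(\delta/L)^{\frac{2(\alpha-\lambda)}{2\alpha+d}}.$$
*Then $\mathbb E\|\hat f-f\|_q\le CR_n$ for $n\ge n_0$, and almost surely $\|\hat f-f\|_q\le CR_n$ for all large $n$. The constants $C$ and $n_0$ are uniform over the class, and $C$ does not depend on $L$.*

Section 4 checks that this contains (A), (B) and (C). For $q\le q_*$ and thresholds (1), $R_n$ is the classical minimax rate $n^{-\alpha/(2\alpha+d)}$ up to a power of $\log n$.

**What is new.** The main contribution is the proof. For (A), [GLM] use the relation between Green's functions and B-splines, the condition number of the B-spline basis, $L^p$-boundedness of the orthogonal spline projector, spline approximation on two grids, and two combinatorial lemmas for the dual norm. They also need an interpolation inequality (Proposition 3.6), whose proof is omitted in that version. Here the spline construction is replaced by a geometric series (Step 2 of Section 3), together with Lemma 2 when $\alpha\ge2k$. The interpolation inequality follows from a dyadic stopping rule. One computation treats both (A) and (B).

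The statement is also stronger.

- It covers $k<\alpha<k+1$, and $k<\alpha<2k$ in every dimension. The gap and higher-order rates for $d\ge2$ are listed as open in [GLM, Section 7].
- Normality suffices for (A). For regular families in dimension one, the range extends to $\alpha<2k+\frac12$.
- In (B), the range extends to $s>\frac12$, and no $\epsilon$ is lost.

**Credit.** The local polynomial step in Lemma 1 is Nemirovski's [N1, N2], and the stopping rule follows Birman and Solomyak [BSo]. Splitting the optimality inequality into low and high frequencies is the strategy of Hohage and Weidling [HW, Theorem 2.1]. Feeding the $L^2$ error bound back into that inequality is the rate-doubling argument familiar from spline and kernel interpolation; see Schaback [S]. Comparison with a smooth feasible function, and the interpolant in Lemma 3, come from [GLM].

### 1.4 Conventions and textbook facts

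By (2), we can fix $\omega\in(0,1)$ and $\beta>1$ such that, for large $n$,
$$(1-\omega)^2\gamma_n^2\ge2\sigma^2(2+\beta)\log n. \tag{3}$$
Constants in $\lesssim$ and $\asymp$ depend only on $d,k,\alpha,\mathcal B,\omega$. Throughout, $n$ is large. How large may also depend on $L$, $\sigma$ and $(\gamma_n)$.

We use three standard facts, none of which involves $\mathcal B$ or the grid.

**(F1)** For $u\in H^k(Q)$ there is a polynomial $\varphi$ of degree less than $k$ with
$$\sup_Q|u-\varphi|\lesssim\ell_Q^{\,k-d/2}\|D^ku\|_{L^2(Q)}.$$
See [BSc, Chapter 4]. For $d=1$ this is Taylor's formula and Cauchy–Schwarz.

**(F2)** (Bernstein's inequality and its reverse [K].) Let $d=1$, and let $v$ have frequencies in $2^{j-1}\le|\nu|\le2^{j+1}$. Then $\|v'\|_\infty\lesssim2^j\|v\|_\infty$, and the mean-zero primitive $V$ of $v$ satisfies $\|V\|_\infty\lesssim2^{-j}\|v\|_\infty$.

**(F3)** ([ST, Chapter 3].) For $\alpha>0$ and $1\le p,p'\le\infty$, a mean-zero function of norm at most $L$ in $B^\alpha_{p,p'}$ or $W^{\alpha,p}$ lies in $\mathcal N^\alpha_p(CL)$. For $d=1$, the inequalities of Hölder and Nikol'skii give $\mathcal N^\alpha_p(L)\subset\mathcal N_2^{\alpha-(1/p-1/2)_+}(CL)$.

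Fact (F3) serves only to translate the Theorem into the notation of [GLM].

## 2. Three lemmas

For a bandwidth $h\in(0,1]$, we measure $u\in H$ by
$$\Phi(u)=h^{-d/2}[u]+h^k|u|_k .$$

**Lemma 1 (Nemirovski's inequality).** *If $n^{-k/d}\le h^{k+d/2}\le1$, then $\|u\|_q\lesssim h^{-\lambda}\Phi(u)$ for all $u\in H$ and $1\le q\le\infty$. In particular, $\|u\|_2\lesssim\Phi(u)$.*

*Proof.* We first show that, for some constant $K\ge1$,
$$\sup_Q|u|\lesssim\ell_Q^{-d/2}\Big([u]+\ell_Q^{\,k}\|D^ku\|_{L^2(Q)}\Big)\qquad\text{whenever }\ell_Q\ge Kn^{-1/d}. \tag{4}$$
Take $\varphi$ from (F1), and put $M=\sup_Q|\varphi|$. Equivalence of norms on polynomials of degree less than $k$, and scaling, give $|\nabla\varphi|\lesssim M/\ell_Q$ on $Q$. So on some subcube of side $\gtrsim\ell_Q$, the polynomial has constant sign and $|\varphi|\ge M/2$.

By normality, this subcube contains a $B\in\mathcal B$ with $\ell_B\gtrsim\ell_Q$. For $K$ large enough we have $\ell_B\ge n^{-1/d}$, and therefore $n(B)\ge\lfloor n^{1/d}\ell_B\rfloor^d\gtrsim n\ell_Q^d$. Averaging $\varphi$ over $B\cap\Gamma$ gives
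$$M/2\le\sqrt{n/n(B)}\,[u]+\sup_Q|u-\varphi| .$$
Together with (F1), this proves (4).

Now let $u\ne0$, and put
$$\tau=h^{k+d/2},\qquad \varepsilon=[u]+\tau|u|_k=h^{d/2}\Phi(u).$$
Starting from $[0,1)^d$, split a cube into its $2^d$ dyadic children whenever
$$\ell_Q^{\,k}\|D^ku\|_{L^2(Q)}>(2K)^k\varepsilon . \tag{5}$$
Since $\varepsilon\ge\tau|u|_k$, a split cube has side greater than $2K\tau^{1/k}$. The process therefore ends with a finite partition $\mathcal P$. For $n\ge K^d$, every $Q\in\mathcal P$ has $\ell_Q\ge\max\{\tau^{1/k},Kn^{-1/d}\}$. So (4) gives $|u|\lesssim\varepsilon\ell_Q^{-d/2}$ on $Q$. Consequently
$$\|u\|_\infty\lesssim\tau^{-d/(2k)}\varepsilon,\qquad \|u\|_{q_*}^{q_*}\lesssim\varepsilon^{q_*}\sum_{Q\in\mathcal P}\ell_Q^{-2k}. \tag{6}$$

Every member of $\mathcal P$ is the unit cube or a child of a split cube. Every split cube contains a minimal split cube $Q'$, and the sum of $\ell_Q^{-2k}$ over dyadic $Q\supset Q'$ is at most $2\ell_{Q'}^{-2k}$. The minimal split cubes are disjoint and satisfy (5). Hence
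$$\sum_{Q\in\mathcal P}\ell_Q^{-2k}\lesssim1+\sum_{Q'}\ell_{Q'}^{-2k}\le1+\varepsilon^{-2}|u|_k^2\le2\tau^{-2}.$$
Since $\tau^2=h^{dq_*/2}$, the bounds (6) become
$$\|u\|_\infty\lesssim h^{-d^2/(4k)}\Phi(u),\qquad \|u\|_{q_*}\lesssim\Phi(u).$$
Hölder's inequality gives all other $q$. ∎

The next lemma is needed only when $\alpha\ge2k$. Let $P_j$ be the orthogonal projection onto the frequencies $|\nu|\le2^{j+1}$.

**Lemma 2 (low frequencies).** *Let $d=1$ and $h=2^{-J}$, with $n^{-1/2}\le h^{k+1/2}\le1$. Then, for $u\in H$ and $0\le j\le J$,*
$$\|P_ju\|_2\lesssim2^{-\eta(J-j)}\Phi(u).$$

*Proof.* Put $\varepsilon=h^{1/2}\Phi(u)$, so that $\varepsilon\ge[u]+n^{-1/2}|u|_k$. We claim that
$$\Big|\int_Bu\Big|\le3\varepsilon|B|^{1/2}\qquad(B\in\mathcal B). \tag{7}$$
Since $u$ has mean zero, $\|u\|_\infty\le\|u'\|_1\le|u|_k$. This already gives (7) when $|B|\le1/n$. If $|B|>1/n$, then $n(B)\le2n|B|$, so
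$$\Big|\frac1n\sum_{x\in B\cap\Gamma}u(x)\Big|\le\sqrt2\,[u]\,|B|^{1/2}.$$
This Riemann sum differs from $\int_Bu$ by at most $1/n$ times the total variation of $u\mathbf 1_B$. The difference is thus at most $3|u|_k/n\le3n^{-1/2}|u|_k|B|^{1/2}$, and (7) follows.

Given an interval $I\subset[0,1)$, remove a member of $\mathcal B$ that occupies at least the fraction $1/c$ of it. Do the same in each remaining interval, for $i$ rounds in total. Fewer than $2^i$ disjoint intervals are removed. The remainder has measure at most $\kappa^{2i}|I|$, where $\kappa=(1-1/c)^{1/2}$. By (7) and Cauchy–Schwarz,
$$\Big|\int_Iu\Big|\lesssim\big(2^{i/2}\varepsilon+\kappa^i\|u\|_{L^2(I)}\big)|I|^{1/2}. \tag{8}$$
This also holds for arcs of $\mathbb T$, since an arc consists of at most two intervals.

Let $t=2^{-j-2}$ and $Au(x)=t^{-1}\int_x^{x+t}u$. The Fourier multiplier of $A$ has modulus $|\sin(\pi\nu t)/(\pi\nu t)|$, which is at least $2/\pi$ for $|\nu|\le2^{j+1}$. By Parseval, (8), Fubini and Lemma 1,
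$$\|P_ju\|_2\lesssim\|Au\|_2\lesssim2^{(i+j)/2}\varepsilon+\kappa^i\|u\|_2\lesssim\big(2^{(i+j-J)/2}+\kappa^i\big)\Phi(u).$$
Taking $i=\lfloor(J-j)/2\rfloor$ gives the exponent $\frac14\min\{1,\log_2\frac c{c-1}\}$.

If $\mathcal B$ is regular, decompose $I$, up to a null set, into its maximal $m$-adic subintervals. There are at most $2m$ of each length, so summing (7) gives $|\int_Iu|\lesssim\varepsilon|I|^{1/2}$. Using this in place of (8) gives the exponent $\frac12$. ∎

**Lemma 3 (noise).** *Let $G=\{[\xi]\le(1-\omega)\delta\}$. Almost surely, $G$ holds for all large $n$. Moreover, uniformly over $f$ in bounded subsets of $L^\infty$,*
$$\mathbb E\big[\|\hat f-f\|_\infty\mathbf 1_{G^c}\big]=o(n^{-1/2}).$$

*Proof.* A nonempty set $B\cap\Gamma$ is determined by two corners, so there are at most $n^2$ such sets. The sub-Gaussian tail bound and (3) give
$$\mathbb P(G^c)\le2n^2e^{-(1-\omega)^2\gamma_n^2/(2\sigma^2)}\le2n^{-\beta}.$$
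The first claim follows from Borel–Cantelli.

Put $Y=1+\|f\|_\infty+\max_\Gamma|\xi|$. Choose a smooth $\psi$ supported in $(-\frac12,\frac12)^d$, with $\psi(0)=1$ and $\int\psi=0$. The periodization of
$$\sum_{x\in\Gamma}y(x)\,\psi\big(n^{1/d}(\cdot-x)\big)$$
lies in $H$ and interpolates $y$, so it is feasible. Its summands have disjoint supports, so its norm is $\lesssim n^{k/d}Y$. Hence $|\hat f|_k\lesssim n^{k/d}Y$. Also $[\hat f]\le\delta+[y]\le Y$.

The first bound in (6), with $\tau=n^{-k/d}$, now gives $\|\hat f-f\|_\infty\lesssim\sqrt n\,Y$. For each fixed $b>1$ we have $\mathbb EY^b=O(n)$, by bounding the maximum of the $|\xi(x)|^b$ by their sum. By Hölder's inequality, the expectation in the lemma is
$$O\big(n^{1/2+1/b-\beta(1-1/b)}\big).$$
Since $\beta>1$, this is $o(n^{-1/2})$ for $b$ large enough. ∎

## 3. Proof of the Theorem

In all three cases $\|f\|_\infty\lesssim L$, and $R_n\ge\delta\ge n^{-1/2}$ for large $n$. By Lemma 3, it suffices to show that $\|\hat f-f\|_q\lesssim R_n$ on $G$. From now on we work on $G$.

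Let $h=2^{-J}$ be the largest power of two with
$$Lh^{\alpha+d/2}\le a\delta .$$
Here $a=1$ in cases (a) and (c), and in case (b) $a$ is a small constant fixed in Step 1. Then $h\to0$ and $\delta\asymp Lh^{\alpha+d/2}$.

Since $\alpha>d/2$ and $\delta\ge n^{-1/2}$, eventually $h\ge n^{-1/(2d)}$. Thus $h^{k+d/2}\ge h^{2k}\ge n^{-k/d}$, and Lemma 1 applies. If $d=1$ and $\alpha\ge2k$, then $h^{k+1/2}\gtrsim\gamma_nn^{-1/2}/L$ with $\gamma_n\to\infty$, so Lemma 2 applies too.

**Step 1: a feasible $g$ with $\|f-g\|_\infty\lesssim Lh^\alpha$.** In cases (a) and (c), $f\in H$, and we take $g=f$.

In case (b), take $g=\sum_{j\le J}f_j$. The bound on $\|f-g\|_\infty$ is immediate. To check feasibility, fix $B\in\mathcal B$, and let $I$ be the interval formed by the cells $[x,x+1/n)$ with $x\in B\cap\Gamma$. Then $|I|=n(B)/n$. The sum $S=n^{-1}\sum_{x\in B\cap\Gamma}f_j(x)$ satisfies $|S|\le|I|\,\|f_j\|_\infty$. By (F2), it also satisfies
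$$|S|\le\Big|\int_If_j\Big|+\frac{\|f_j'\|_\infty}{n}\lesssim\Big(2^{-j}+\frac{2^j}n\Big)\|f_j\|_\infty .$$
The geometric mean of these two bounds yields
$$[f_j]\lesssim\big(2^{-j/2}+2^{j/2}n^{-1/2}\big)L2^{-j\alpha}.$$
Summing over $j>J$ and using $\alpha>\frac12$, we obtain
$$[f-g]\lesssim Lh^{\alpha+1/2}+Lh^{\alpha-1/2}n^{-1/2}\le a\delta+o(\delta).$$
The implied constant does not depend on $a$. Fix $a$ so small that $[f-g]\le\omega\delta$ for large $n$. Then $[g-y]\le[g-f]+[\xi]\le\delta$.

**Step 2: the optimality inequality.** Put $e=\hat f-g$. Both $\hat f$ and $g$ are feasible, and $|g+e|_k\le|g|_k$. Therefore
$$[e]\le2\delta,\qquad |e|_k^2\le2|\langle g,e\rangle_k| . \tag{9}$$
We claim that
$$|\langle g,e\rangle_k|\lesssim Lh^{\alpha-2k}\,\Phi(e). \tag{10}$$
In case (c), this is Cauchy–Schwarz. In cases (a) and (b), we have $\|f_j\|_2\le L2^{-j\alpha}$, so Parseval gives
$$|\langle f_j,e\rangle_k|\lesssim L\min\big\{2^{j(2k-\alpha)}\|P_je\|_2,\ \ 2^{j(k-\alpha)}|e|_k\big\}.$$

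Terms with $j>J$ occur in $g$ only in case (a), where $\alpha>k$. By the second bound, their sum is $\lesssim Lh^{\alpha-k}|e|_k\le Lh^{\alpha-2k}\Phi(e)$.

For $j\le J$ we use the first bound. If $\alpha<2k$, insert $\|P_je\|_2\le\|e\|_2\lesssim\Phi(e)$ from Lemma 1. If $2k\le\alpha<2k+\eta$, insert Lemma 2. Either way we get an increasing geometric series whose last term is $Lh^{\alpha-2k}\Phi(e)$. This proves (10).

**Step 3: a quadratic inequality.** By (9) and (10),
$$\Phi(e)^2\lesssim h^{-d}\delta^2+h^{2k}|e|_k^2\lesssim(Lh^\alpha)^2+Lh^\alpha\,\Phi(e).$$
Hence $\Phi(e)\lesssim Lh^\alpha$. Lemma 1 and Step 1 now give
$$\|\hat f-f\|_q\le\|e\|_q+\|g-f\|_\infty\lesssim Lh^{\alpha-\lambda}\lesssim R_n .\qquad∎$$

## 4. Recovering the statements of Grasmair, Li and Munk

Assume (1). The definitions of $\lambda$ and $\vartheta$ give
$$2\lambda+d=(2k+d)(1-2\vartheta). \tag{11}$$

**Statement (A).** By (F3), $f\in\mathcal N_2^\alpha(L)$ for some $L$, where
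$$\alpha=k+s-(1/p-1/2)_+\in[k+\tfrac12,\,2k].$$
Since $\eta>0$, case (a) applies. By (11),
$$(1-2\vartheta)(1-2\mu)=\frac{2\lambda+1}{2\alpha+1},\qquad\text{so}\qquad 2\vartheta+2\mu(1-2\vartheta)=\frac{2(\alpha-\lambda)}{2\alpha+1}.$$
The rates therefore agree for every $q$, including the power of the logarithm.

**Statement (B).** Apply (F3) and case (b), with $\alpha=s$ and $\lambda=0$. The rate is $n^{-s/(2s+1)}(\log n)^{2rs/(2s+1)}$. Since $s\le k$,
$$\frac{2rs}{2s+1}\le\frac s{2s+1}+\frac{(2r-1)k}{2k+1}<\frac s{2s+1}+\epsilon .$$

**Statement (C).** Apply case (c). By (11), the exponent of $\delta$ is $2\vartheta$.

The risk bounds are uniform over norm balls. So the minimax adaptation statement in [GLM, Section 5.4] follows by comparison with the same classical lower bounds that are quoted there.

**The abstract bounds.** These were not needed above, but they follow quickly from Lemmas 1 and 3. Let $f\in H$. For $w\in\mathbb R^\Gamma$, define $S_n^*w\in H$ by $\langle S_n^*w,u\rangle_k=\sum_{x\in\Gamma}w(x)u(x)$, and let $\|\cdot\|_*$ be dual to $\sqrt n\,[\cdot]$. Following [GLM], put
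$$d_n(t)=\inf_{\|w\|_*\le t}|f-S_n^*w|_k,\qquad c_n=\inf_{t\ge0}\big(d_n(t)+\sqrt{\gamma_nt}\,\big).$$
Suppose that $[\xi]\le\delta$, and let $e=\hat f-f$. Then (9) holds with $g=f$, so
$$|e|_k^2\le2d_n(t)|e|_k+4\gamma_nt\qquad\text{for all }t\ge0.$$
Hence $|e|_k\le2c_n$. By Lemma 1 and (11),
$$\|e\|_q\lesssim\tau^{2\vartheta-1}(\delta+\tau c_n)\qquad\text{for all }\tau\in[n^{-k/d},1].$$
Choosing the point of this interval nearest to $\delta/c_n$ (and $\tau=1$ if $c_n=0$) gives
$$\|e\|_q\lesssim\max\big\{\delta^{2\vartheta}c_n^{1-2\vartheta},\ \delta,\ c_nn^{-2k\vartheta/d}\big\},$$
which is their Theorem 4.2.

If $c_n=O(n^{-\mu})$ for some $0\le\mu<\frac12$, choose $\tau=\delta n^\mu$ instead. With Lemma 3, this gives the rate $\delta^{2\vartheta}n^{-\mu(1-2\vartheta)}$ almost surely and in expectation. These are their Corollary 4.3 and Theorem 4.4.
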